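\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\oP}{\overline{\mathcal{P}}}
\newcommand{\oH}{\overline{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}

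\title{\bf The L\'evy--Steinitz theorem in noncommutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we extend the L\'evy--Steinitz rearrangement theorem to infinite products in Lie groups and in second countable locally compact groups. The extension to topological groups is a problem of Ulam, for which the known results assume commutativity. We give a necessary and sufficient condition for a product to have a convergent rearrangement, and we determine the closure of the set of all limits. The limits are governed by a subgroup which we call the Steinitz group. In the Lie case it is generated by the directions in which the logarithms of the factors fail to be absolutely summable. The closure of the set of limits is a two-sided coset of the closed Steinitz group precisely when the factors normalize that group and commute modulo it. For Lie groups we also prove a coset theorem without closures, which contains a noncommutative form of Riemann's theorem. Examples show that in general the limits do not form a coset and that the closure cannot be omitted.
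\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we study the limits that can be obtained by reordering an infinite product of noncommuting factors. For a series of vectors the possible sums fill an affine subspace, whose direction records the failure of absolute convergence. For a product of matrices a permutation has a second effect, since it also creates commutators. We show how the two effects combine into a Lie subgroup which takes over the role of that direction.

We consider products
\begin{equation}\label{eq:prod}
 g_1g_2g_3\cdots,\qquad g_n\in G,\quad g_n\to e,
\end{equation}
in a topological group $G$ with unit $e$, and we call
\[
 \cP=\Big\{\lim_{m\to\infty}g_{\pi(1)}\cdots g_{\pi(m)}:\ \pi \text{ is a permutation of }\N\text{ for which the limit exists}\Big\}
\]
the \emph{product range}. Suppose first that $G=\R^d$, write $X_n$ for the terms, and let $V$ be the smallest subspace with $\sum_n\dist(X_n,V)<\infty$. The theorem of L\'evy \cite{Le} and Steinitz \cite{St} then has two parts; see \cite{Bk,KK} for modern proofs. First, $\cP$ is nonempty if and only if $\sum_n f(X_n)$ has a convergent rearrangement for every linear functional $f$. Second, a nonempty range is a translate of $V$.

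Ulam \cite{Ul} asked how far this theorem extends to topological groups, and he stated without proof that in the compact case the range is a coset. The question has so far been read and treated as one about abelian groups; see the account in \cite[Section 3]{Bk}. Banaszczyk \cite[Section 10]{Ba91} proved the coset property for compact metrizable abelian groups and extended it to complete metrizable nuclear groups, which are abelian by definition. He also showed that the theorem holds in a Fr\'echet space if and only if the space is nuclear \cite{Ba90,Ba93}. Banakh \cite{Bk} observed that the first part of the theorem fails on the two-dimensional torus if functionals are replaced by characters. For noncommutative groups there is a convergence theory of independent random products \cite{Li}, but we know of no counterpart of either part of the L\'evy--Steinitz theorem, not even for $\mathrm{SO}(3)$ or $\mathrm{GL}(2,\R)$.

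We treat the noncommutative case of Ulam's problem for locally compact groups. There are two tasks:
\begin{itemize}
\item[-] Decide from the unordered family of factors whether $\cP$ is nonempty.
\item[-] Describe the limits, and find out when they form a coset.
\end{itemize}

In Section \ref{sec:basic} we let $G$ be a Lie group, put $X_n=\log g_n$, and form the subspace $V$ as above. The \emph{Steinitz group} $H$ is the connected Lie subgroup whose Lie algebra is generated by $V$. We also introduce \emph{balanced} sequences by a convexity condition on the directions of divergence modulo each Lie subalgebra (Definition \ref{def:balanced}).

Section \ref{sec:main} contains our main result, Theorem \ref{thm:main}. It states that $\cP$ is nonempty if and only if the sequence is balanced, and that in this case
\begin{equation}\label{eq:intro}
 \oP=\lim_{N\to\infty}\ \bigcup_{\sigma\in S_N}Hg_{\sigma(1)}Hg_{\sigma(2)}\cdots Hg_{\sigma(N)}H .
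\end{equation}
Thus, up to closure, a rearrangement can permute finitely many factors and insert arbitrary elements of $H$ between them, and it can do nothing else. The main step is to show that every one-parameter subgroup of $H$ can be traced by products of distinct factors with arbitrarily large indices (Proposition \ref{prop:trace}). Directions of divergence, and the scheme of inserting one term and then correcting its effect, come from the classical proofs; we use them in the form given in \cite{Bk}. The enlargement of a cone of available directions by means of its edge is modelled on the Lie saturation method of Jurdjevic and Kupka \cite{JK}; see also \cite{HHL}. In contrast to the situation in control theory, every factor has to be used here, and only once.

In Section \ref{sec:coset} we show that $\oP$ is a coset of $\oH$ if and only if the factors normalize $\oH$ and commute modulo $\oH$, and we prove a version of this statement without closures (Theorem \ref{thm:coset}). In particular, if $G$ is connected and $V$ generates its Lie algebra, then a convergent product can be rearranged to converge to any element of $G$ (Corollary \ref{cor:riemann}). Section \ref{sec:lc} carries the convergence criterion, formula \eqref{eq:intro} and the criterion for $\oP$ over to all second countable locally compact groups. The coset theorem without closures is proved for Lie groups only.

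Several examples show that the commutative statements do need these changes. The range need not be a coset even in $\mathrm{SO}(3)$ (Example \ref{ex:so3}). A product may have convergent rearrangements although the series of its logarithms has none (Example \ref{ex:heis}). Finally, $\cP$ may meet every coset of $H$ in at most one point, even if $H$ is a closed central line (Example \ref{ex:graph}).

\section{Basic definitions and properties}\label{sec:basic}

In this section we fix the notation and introduce the Steinitz group and balanced sequences. Until the end of Section \ref{sec:coset}, $G$ is a finite-dimensional real Lie group, not necessarily connected, with Lie algebra $\fg$.

\subsection{Distances, words and two local estimates}

We choose a Euclidean norm $\|\cdot\|$ on $\fg$. Let $d$ be the associated left-invariant Riemannian distance on $G$, with the value $\infty$ between different components. It is complete, and $|x|=d(e,x)$ satisfies
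\begin{equation}\label{eq:norm}
 |xy|\le|x|+|y|,\qquad |x^{-1}|=|x|,\qquad |\exp Y|\le\|Y\|,\qquad |xyx^{-1}|\le\|\Ad x\|\,|y|.
\end{equation}
For a subspace $U\subseteq\fg$ we denote by $q_U$ the orthogonal projection onto $U^\perp$, so that $\|q_UX\|=\dist(X,U)$. In the following estimates it is important that the errors are small relative to $\|qX\|$, which may be much smaller than $\|X\|^2$. The proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] There are constants $C_0\ge1$ and $0<r\le 1/C_0$ such that $\exp$ is a diffeomorphism on the open ball of radius $3r$, and such that for every subspace $U$, $q=q_U$ and $\|X\|\le r$,
\[
 \exp(X)\exp(qX-X)=\exp(qX+R)\quad\text{with}\quad \|R\|\le C_0\|X\|\,\|qX\|.
\]
\item[(ii)] Let $\fk$ be a subalgebra and $q=q_\fk$. There is a smooth map $\psi$ from a neighborhood of $e$ to $\fk^\perp$ with the following property. For each $c>0$ there exists $\delta>0$ such that
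\[
 \|\psi(x\exp X)-\psi(x)-qX\|\le c\,\|qX\|\quad\text{whenever}\quad |x|\le\delta,\ \|X\|\le\delta .
\]
\end{itemize}
\end{lemma}

Let $(g_n)_{n\in\N}$, $\N=\{1,2,\dots\}$, be a \emph{null sequence}, i.e.\ $g_n\to e$. This is necessary for the convergence of any rearrangement. We choose $n_0$ such that
\[
 g_n=\exp X_n,\qquad \|X_n\|\le r\qquad\text{for }n>n_0,
\]
and we put $X_n=0$ for $n\le n_0$. Then $X_n\to0$.

A \emph{word} is a finite, possibly empty, sequence $w=(n_1,\dots,n_k)$ of distinct indices. It lies \emph{beyond} $N$ if all its indices exceed $N$. Its \emph{product} and its \emph{radius} are
\[
 [w]=g_{n_1}\cdots g_{n_k},\qquad \rad w=\max_{0\le i\le k}|g_{n_1}\cdots g_{n_i}|.
\]
Words without common indices are called disjoint. Their concatenation satisfies
\begin{equation}\label{eq:rad}
 \rad(ww')\le\max\big(\rad w,\ |[w]|+\rad w'\big)\le\rad w+\rad w'.
\end{equation}

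\subsection{The Steinitz group}

For subspaces $U,U'$ the function $\dist(\cdot,U)+\dist(\cdot,U')$ is a norm on $\fg/(U\cap U')$, and hence it is equivalent to $\dist(\cdot,U\cap U')$. Therefore the subspaces $U$ with $\sum_n\dist(X_n,U)<\infty$ are closed under intersection, and there is a smallest one.

\begin{definition}\label{def:steinitz}
The \textbf{Steinitz space} of $(g_n)$ is the smallest subspace $V\subseteq\fg$ such that $\sum_n\dist(X_n,V)<\infty$. Let $\fh$ be the subalgebra generated by $V$. The \textbf{Steinitz group} is the connected Lie subgroup $H\subseteq G$ with Lie algebra $\fh$.
\end{definition}

The group $H$ consists of the finite products of elements $\exp Z$, $Z\in\fh$. It need not be closed, and we write $\oH$ for its closure. We set
\[
 Z_n=X_n-q_\fh X_n\in\fh,\qquad \eps_N=2\sum_{n>N}\|q_\fh X_n\|\quad(N\ge n_0).
\]
Then $\eps_N\to0$. Lemma \ref{lem:local}(i), applied to $X_n$ and to $-X_n$, gives
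\begin{equation}\label{eq:error}
 |g_n\exp(-Z_n)|\le2\|q_\fh X_n\|,\qquad |g_n^{-1}\exp Z_n|\le2\|q_\fh X_n\|\qquad(n>n_0).
\end{equation}

The following example shows that a literal transfer of the coset property is impossible.

\begin{example}\label{ex:so3}
Let $G=\mathrm{SO}(3)$ and let $T_s$ be the rotation by the angle $s$ about the third unit vector $e_3$. Choose $g_1=a$ with $ae_3\ne\pm e_3$, and $g_n=T_{(-1)^n/n}$ for $n\ge2$. Then $H=\{T_s:s\in\R\}$. In a rearrangement, a finite set $F$ of indices precedes the index $1$. By Riemann's theorem the factors after $g_1$ can produce any element of $H$. Hence
\[
 \cP=\bigcup_F T_{s(F)}\,aH,\qquad s(F)=\sum_{n\in F}\frac{(-1)^n}{n}.
\]
The numbers $s(F)$ form a countable dense subset of $\R$. Thus $\cP$ is a countable union of circles, and its closure is the surface $HaH$. Since $\mathrm{SO}(3)$ has no closed subgroup of dimension two, neither $\cP$ nor $\oP$ is a coset of any subgroup.
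\end{example}

\subsection{Divergence directions and balanced sequences}

\begin{definition}\label{def:balanced}
Let $\fk\subseteq\fg$ be a subalgebra and $q=q_\fk$. For a subset $O$ of the unit sphere $S$ of $\fk^\perp$ put
\[
 I(O)=\Big\{n:\ qX_n\ne0,\ \frac{qX_n}{\|qX_n\|}\in O\Big\}.
\]
A vector $Y\in S$ is a \textbf{divergence direction modulo $\fk$} if $\sum_{n\in I(O)}\|qX_n\|=\infty$ for every neighborhood $O$ of $Y$ in $S$. The set of these vectors is denoted by $D(\fk)$. The sequence $(g_n)$ is \textbf{balanced} if
\[
 D(\fk)=\emptyset\quad\text{or}\quad 0\in\conv D(\fk)\qquad\text{for every subalgebra }\fk\subseteq\fg .
\]
\end{definition}

The objects $V$, $H$ and $D(\fk)$, and hence the property of being balanced, do not change if the sequence is permuted or if finitely many terms are deleted.

\begin{lemma}\label{lem:directions}
The set $D(\fk)$ is compact. If $O\subseteq S$ is open and contains $D(\fk)$, then $\sum_{n\notin I(O)}\|qX_n\|<\infty$. Moreover,
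\[
 D(\fk)=\emptyset\iff\sum_n\|qX_n\|<\infty\iff\fh\subseteq\fk .
\]
\end{lemma}

\begin{proof}
Every point of $S\setminus D(\fk)$ has an open neighborhood $O'$ with $\sum_{n\in I(O')}\|qX_n\|<\infty$. So $D(\fk)$ is closed, and finitely many such neighborhoods cover the compact set $S\setminus O$. This proves the second assertion. The case $O=\emptyset$ gives the nontrivial half of the first equivalence. The second equivalence follows from Definition \ref{def:steinitz}.
\end{proof}

\section{Convergent rearrangements and the closure of the range}\label{sec:main}

In this section we prove the noncommutative form of both parts of the L\'evy--Steinitz theorem. Let $S_N$ be the symmetric group and put
\begin{equation}\label{eq:QN}
 \cQ_N=\big\{h_0g_{\sigma(1)}h_1\cdots g_{\sigma(N)}h_N:\ \sigma\in S_N,\ h_0,\dots,h_N\in H\big\}.
\end{equation}
By $\lim_N\cQ_N$ we mean the set of points all of whose neighborhoods meet $\cQ_N$ for all large $N$. This set is closed.

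\begin{theorem}\label{thm:main}
Let $(g_n)$ be a null sequence in a Lie group $G$.
\begin{itemize}
\item[(i)] The product \eqref{eq:prod} has a convergent rearrangement if and only if $(g_n)$ is balanced.
\item[(ii)] In this case
\begin{equation}\label{eq:main}
 \oP=\lim_{N}\cQ_N\qquad\text{and}\qquad \oH\,\oP\,\oH=\oP .
\end{equation}
For $N\ge n_0$ every point of $\cQ_N$ has distance at most $\eps_N$ from $\cP$. If the norm on $\fg$ is $\Ad$-invariant, then the Hausdorff distance of $\cP$ and $\cQ_N$ is at most $\eps_N$.
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. We prepare it by a perturbation estimate, by the necessity part of (i), and by a construction of words which follow one-parameter subgroups.

\subsection{Summable perturbations}

For matrix groups the next lemma is the simplest case, that of a single growth rate, of the perturbation theory for linear difference equations with summable errors; see \cite{BL} and \cite[Section 3.4]{BH}. We include the short proof for Lie groups.

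\begin{lemma}\label{lem:rough}
Suppose that $p_m=a_1\cdots a_m$ converges in $G$. Then $K=\sup_{i,m}\|\Ad(p_m^{-1}p_i)\|$ is finite, and for all $b_1,\dots,b_m\in G$,
\[
 d(p_m,\ a_1b_1a_2b_2\cdots a_mb_m)\le K\sum_{i=1}^m|b_i| .
\]
\end{lemma}

\begin{proof}
The elements $c_i=p_m^{-1}p_i$ lie in a compact set which does not depend on $i$ and $m$, so $K<\infty$. Cancellation gives
\[
 p_m^{-1}a_1b_1\cdots a_mb_m=(c_1b_1c_1^{-1})\cdots(c_mb_mc_m^{-1}),
\]
and the claim follows from \eqref{eq:norm}.
\end{proof}

\subsection{Convergent products are balanced}

\begin{proposition}\label{prop:necessary}
If $\cP\neq\emptyset$, then $(g_n)$ is balanced.
\end{proposition}

\begin{proof}
After a permutation we may assume that $p_m=g_1\cdots g_m$ converges. Suppose that $D(\fk)\ne\emptyset$ and $0\notin\conv D(\fk)$ for some subalgebra $\fk$, and let $q=q_\fk$. Since $\conv D(\fk)$ is compact, there are a unit vector $a$ and $c>0$ with $\langle a,Y\rangle>2c$ for all $Y\in D(\fk)$. By Lemma \ref{lem:directions} there is a set $I\subseteq\N$ with
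\begin{equation}\label{eq:drift}
 \langle a,qX_n\rangle\ge2c\|qX_n\|\ \ (n\in I),\qquad \sum_{n\in I}\|qX_n\|=\infty,\qquad\sum_{n\notin I}\|qX_n\|<\infty .
\end{equation}
Take $\psi$ and $\delta$ from Lemma \ref{lem:local}(ii). Choose $M\ge n_0$ such that $x_m=p_M^{-1}p_m$ satisfies $|x_m|\le\delta$, and $\|X_m\|\le\delta$, for all $m\ge M$. Since $x_n=x_{n-1}\exp X_n$ for $n>M$, we obtain
\[
 \langle a,\psi(x_m)-\psi(e)\rangle\ \ge\ \sum_{n=M+1}^m\big(\langle a,qX_n\rangle-c\|qX_n\|\big).
\]
By \eqref{eq:drift} the right-hand side tends to $\infty$. This is impossible, because $\psi$ is bounded on the compact ball $|x|\le\delta$.
\end{proof}

\subsection{Tracing one-parameter subgroups}

\begin{definition}\label{def:trace}
A vector $Y\in\fg$ is \textbf{traceable} if for all $t\ge0$, $\eta>0$ and $N\in\N$ there is a word $w$ beyond $N$ with
\[
 d([w],\exp tY)<\eta,\qquad \rad w<t\|Y\|+\eta .
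\]
We denote the set of traceable vectors by $W$ and its edge by $\fe=W\cap(-W)$.
\end{definition}

The set $W$ contains $0$ and is invariant under multiplication by positive numbers. Words can be chosen one after another, each beyond all indices used before, and then concatenated. By \eqref{eq:rad} and the continuity of multiplication this gives the following fact.
\begin{itemize}
\item[(T)] If $Y_1,\dots,Y_k\in W$, $\eta>0$ and $N\in\N$, then there is a word $w$ beyond $N$ with $d([w],\exp Y_1\cdots\exp Y_k)<\eta$ and $\rad w<\sum_i\|Y_i\|+\eta$.
\end{itemize}
Traceability can be checked on small steps.

\begin{lemma}\label{lem:euler}
Let $Y\in\fg$. Suppose that for all $\delta>0$ and $N\in\N$ there are pairwise disjoint words $w_1,w_2,\dots$ beyond $N$ with
\begin{equation}\label{eq:steps}
 \rad w_i\le\delta,\qquad [w_i]=\exp(\tau_iY_i),\qquad \|Y_i-Y\|\le\delta,\qquad 0<\tau_i\le\delta,
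\end{equation}
and $\sum_i\tau_i=\infty$. Then $Y\in W$.
\end{lemma}

\begin{proof}
Fix $t\ge0$ and put $t_i=\tau_1+\dots+\tau_i$. Let $m\ge0$ be maximal with $t_m\le t$, so that $t-t_m<\delta$, and let $w=w_1\cdots w_m$. By \eqref{eq:norm} and \eqref{eq:rad},
\[
 \rad w\le t(\|Y\|+\delta)+\delta .
\]
Define a continuous curve on $[0,t_m]$ by $\beta(0)=\exp tY$ and
\[
 \beta(s)=[w_1]\cdots[w_{i-1}]\exp\big((s-t_{i-1})Y_i\big)\exp\big((t-s)Y\big),\qquad t_{i-1}\le s\le t_i .
\]
It ends at $[w]\exp((t-t_m)Y)$. Its left logarithmic derivative is $\Ad(\exp((s-t)Y))(Y_i-Y)$. With $M=\max_{0\le s\le t}\|\Ad\exp(-sY)\|$ we conclude that
\[
 d([w],\exp tY)\le Mt\delta+\delta\|Y\| .
\]
Since $\delta$ is arbitrary, $Y$ is traceable.
\end{proof}

\begin{lemma}\label{lem:cone}
The set $W$ is a convex cone, $\fe$ is a subalgebra, and $D(\fe)\subseteq W$.
\end{lemma}

\begin{proof}
We use the expansions, as $s\to0$,
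\begin{align*}
 \exp(sA)\exp(sB)&=\exp\big(s(A+B+O(s))\big),\\
 \exp(sA)\exp(sB)\exp(-sA)\exp(-sB)&=\exp\big(s^2([A,B]+O(s))\big).
\end{align*}
Let $A,B\in W$ and $\delta>0$, and fix $s>0$ sufficiently small. The map $\exp$ is open near $0$. Hence (T), applied to $sA,sB$ with small $\eta$, gives words beyond any prescribed index which satisfy \eqref{eq:steps} with $Y=A+B$ and $\tau_i=s$. Choosing infinitely many of them successively, we get $A+B\in W$ from Lemma \ref{lem:euler}. So $W$ is a convex cone and $\fe$ is a subspace. For $A,B\in\fe$ the same argument applies to the second expansion with $\tau_i=s^2$. It yields $[A,B]\in W$, and likewise $[B,A]\in W$. Thus $\fe$ is a subalgebra.

Now let $Y\in D(\fe)$ and $q=q_\fe$, and let $\delta>0$ and $N$ be given. Let $I$ be the set of all $n>\max(N,n_0)$ with
\[
 qX_n\ne0,\qquad\Big\|\frac{qX_n}{\|qX_n\|}-Y\Big\|<\frac\delta2,\qquad \|X_n\|\le\frac{\delta}{3C_0}.
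\]
Then $\sum_{n\in I}\|qX_n\|=\infty$. For $n\in I$ and $\tau=\|qX_n\|$, Lemma \ref{lem:local}(i) shows that
\[
 g_n\exp(qX_n-X_n)=\exp(\tau Y'),\qquad \|Y'-Y\|<\tfrac\delta2+\tfrac\delta3<\delta,\qquad\|\tau Y'\|\le2r .
\]
The vector $qX_n-X_n$ lies in $\fe\subseteq W$ and has norm at most $\delta/3$. So beyond any prescribed index we find a word $v_n$ of radius at most $2\delta/3$ whose product is as close to $\exp(qX_n-X_n)$ as we wish. If it is close enough, then the word $(n)v_n$ satisfies \eqref{eq:steps} with $\tau_i=\|qX_n\|$.

Choose a finite set $I_1\subseteq I$ with $\sum_{n\in I_1}\|qX_n\|\ge1$, and then pairwise disjoint words $v_n$, $n\in I_1$, beyond $\max I_1$. Repeat this with a finite set $I_2\subseteq I$ beyond all indices used so far, and so on. The resulting words $(n)v_n$ are pairwise disjoint and the sum of their steps diverges. Lemma \ref{lem:euler} gives $Y\in W$.
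\end{proof}

\begin{proposition}\label{prop:trace}
If $(g_n)$ is balanced, then every vector in $\fh$ is traceable. In particular, for every $N$, each $h\in H$ is a limit of products of words beyond $N$.
\end{proposition}

\begin{proof}
Suppose that $D(\fe)\ne\emptyset$. Since $\fe$ is a subalgebra and $(g_n)$ is balanced, we have $\sum_{i=1}^k\lambda_iY_i=0$ for some $k\ge1$, $Y_i\in D(\fe)$ and $\lambda_i>0$. By Lemma \ref{lem:cone} both $Y_1$ and $-Y_1=\sum_{i\ge2}(\lambda_i/\lambda_1)Y_i$ lie in $W$. So $Y_1\in\fe$, which is absurd because $Y_1$ is a unit vector in $\fe^\perp$. Hence $D(\fe)=\emptyset$, and Lemma \ref{lem:directions} gives $\fh\subseteq\fe$. The last assertion follows from (T).
\end{proof}

We can now use up all remaining factors at a small cost.

\begin{lemma}\label{lem:complete}
Let $(g_n)$ be balanced, $N\ge n_0$, $\eta>0$, and let $F\supseteq\{1,\dots,N\}$ be finite. Then $\N\setminus F$ can be enumerated in such a way that the corresponding product converges to a limit $z$ with $|z|\le\eps_N+\eta$, and all partial products $y$ satisfy
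\[
 |y|\le\eps_N+2\sup_{n>N}\|X_n\|+2\eta .
\]
\end{lemma}

\begin{proof}
We construct blocks $b_1,b_2,\dots$ recursively. In step $i$ let $n$ be the smallest index outside $F$ which has not been used. By Proposition \ref{prop:trace} there is a word $v$ beyond $n$, $\max F$ and all used indices such that
\[
 d([v],\exp(-Z_n))<2^{-i}\eta,\qquad \rad v<\|Z_n\|+2^{-i}\eta .
\]
Put $b_i=(n)v$. Left invariance, \eqref{eq:error} and \eqref{eq:rad} give
\[
 |[b_i]|\le2\|q_\fh X_n\|+2^{-i}\eta,\qquad \rad b_i\le2\|X_n\|+2^{-i}\eta .
\]
Every index outside $F$ occurs exactly once in $b_1b_2\cdots$. Since $\sum_i|[b_i]|\le\eps_N+\eta$, the products $[b_1]\cdots[b_i]$ form a Cauchy sequence. Since $\rad b_i\to0$, the whole sequence of partial products converges. Both bounds follow from the triangle inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
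Assertion (i) follows from Proposition \ref{prop:necessary} and from Lemma \ref{lem:complete} with $F=\{1,\dots,n_0\}$.

For (ii) let $N\ge n_0$, $\eta>0$ and $y=h_0g_{\sigma(1)}\cdots g_{\sigma(N)}h_N\in\cQ_N$. By Proposition \ref{prop:trace} we can replace $h_0,\dots,h_N$ by pairwise disjoint words beyond $N$ and obtain a word $w$ which contains $1,\dots,N$ and satisfies $d([w],y)<\eta$. Lemma \ref{lem:complete} extends $w$ to a rearrangement with limit $[w]z$, where $|z|\le\eps_N+\eta$. As $\eta$ is arbitrary, $\dist(y,\cP)\le\eps_N$. This implies $\lim_N\cQ_N\subseteq\oP$.

Conversely, let $x\in\cP$ be the limit along a permutation $\pi$. We apply Lemma \ref{lem:rough} with
\[
 a_i=g_{\pi(i)},\qquad b_i=\begin{cases} g_{\pi(i)}^{-1}\exp Z_{\pi(i)},&\pi(i)>N,\\ e,&\pi(i)\le N.\end{cases}
\]
By \eqref{eq:error} we have $\sum_i|b_i|\le\eps_N$. The perturbation replaces each factor with index greater than $N$ by an element of $H$, so $a_1b_1\cdots a_mb_m\in\cQ_N$ for large $m$. Letting $m\to\infty$ we get
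\begin{equation}\label{eq:upper}
 \dist(x,\cQ_N)\le K\eps_N ,
\end{equation}
where $K$ depends on $\pi$ but not on $N$. Hence the closed set $\lim_N\cQ_N$ contains $\oP$. For an $\Ad$-invariant norm we can take $K=1$, which gives the bound on the Hausdorff distance. Finally, $H\cQ_NH=\cQ_N$ implies $H\oP H=\oP$, and the second identity in \eqref{eq:main} follows because $\oP$ is closed.
\end{proof}

\begin{remark}\label{rem:series}
In the abelian group $\fg$ every subspace is a subalgebra. If $\sum_nX_n$ has a convergent rearrangement, then Theorem \ref{thm:main}(i), applied first to $\fg$ and then to $G$, shows that the product \eqref{eq:prod} has one as well. The converse fails; see Example \ref{ex:heis}.
\end{remark}

\section{Product ranges which are cosets}\label{sec:coset}

In Example \ref{ex:so3} we have $\cQ_N=HaH$ for all $N\ge 1$, and the coset property fails because $a$ does not normalize $H$. The finite product $g_1g_2$ with range $\{g_1g_2,g_2g_1\}$ shows a second obstruction. In this section we prove that there are no others, and we then turn to further examples.

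\subsection{The coset theorem}

We say that the factors \emph{commute modulo} a subgroup $L$ which they normalize if $g_ng_mL=g_mg_nL$ for all $n,m$.

\begin{theorem}\label{thm:coset}
Let the product \eqref{eq:prod} converge to $p$ in a Lie group $G$.
\begin{itemize}
\item[(i)] $\oP=p\oH$ holds if and only if the factors normalize $\oH$ and commute modulo $\oH$.
\item[(ii)] If the factors normalize $H$ and commute modulo $H$, and if $[X_n,X_m]\in\fh$ for all large $n,m$, then $\cP=pH$.
\item[(iii)] If $H$ is closed, then $\cP=pH$ holds if and only if the factors normalize $H$ and commute modulo $H$.
\end{itemize}
\end{theorem}

\begin{proof}
We write $p_N=g_1\cdots g_N$.

{\it (i):} If the condition holds, then $\cQ_N\subseteq p_N\oH$. Since $p_N\to p$, formula \eqref{eq:main} gives first $\oP\subseteq p\oH$ and then equality.

Conversely, let $\oP=p\oH$. By \eqref{eq:main} we have $p^{-1}\oH p\subseteq\oH$. Both groups are connected Lie groups of the same dimension, so they coincide, and
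\begin{equation}\label{eq:twosided}
 \oP=p\oH=\oH p .
\end{equation}
Hence every $x\in\oP$ normalizes $\oH$ and satisfies $\oP=x\oH=\oH x$. Fix $n$ and let $\cP'$ be the range of the sequence with $g_n$ deleted. By Theorem \ref{thm:main} there exists $y\in\cP'$, and $\oH y\oH\subseteq\overline{\cP'}$. Placing $g_n$ first shows that $g_n\cP'\subseteq\cP$. Inserting it at later and later positions shows that $\cP'g_n\subseteq\oP$. Therefore
\[
 g_n\oH y\subseteq\oP=g_ny\oH,\qquad y\oH g_n\subseteq\oP=\oH yg_n .
\]
So $y$ normalizes $\oH$. Since $g_ny$ does too, so does $g_n$. Next let $n\ne m$, and let $y$ lie in the range of the sequence with $g_n$ and $g_m$ deleted. Then $y$ normalizes $\oH$, and $g_ng_my\oH=\oP=g_mg_ny\oH$. This gives $g_ng_m\oH=g_mg_n\oH$.

{\it (ii):} We begin with three reductions.

First, the normalizer $\{x:\Ad(x)\fh=\fh\}$ of $H$ is a closed subgroup which contains $H$ and all factors. Its Lie algebra contains $X_n$ for large $n$. We replace $G$ by this subgroup and assume that $H$ is normal.

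Second, choose $N\ge n_0$ with $[X_n,X_m]\in\fh$ for $n,m>N$, and let $\cP'$ be the range of $(g_n)_{n>N}$. In any rearrangement, finitely many transpositions move $g_1,\dots,g_N$ to the front, and they do not change the limit modulo $H$. Hence $p_N\cP'\subseteq\cP\subseteq p_N\cP'H$. It therefore suffices to treat the tail, and we assume that $g_n=\exp X_n$ and $[X_n,X_m]\in\fh$ for all $n,m$.

Third, we lift each factor to the element $\exp X_n$ of the universal cover of the identity component. Suppose that a rearrangement converges to $x$ in $G$. Then the distance of the lifted partial products from the fiber over $x$ tends to zero. This fiber is uniformly discrete and the steps tend to zero, so the lifted product converges. Thus the covering maps the range and the Steinitz group of the lifted sequence onto $\cP$ and $H$, and we may assume that $G$ is simply connected. Then $H$ is closed, being the identity component of the kernel of a homomorphism which integrates $\fg\to\fg/\fh$. The sequence is balanced by Proposition \ref{prop:necessary}.

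The images of the $X_n$ in $\fg/\fh$ commute and are absolutely summable. For a word $w$ let $Y(w)$ be the sum of the vectors $q_\fh X_n$ over all indices $n$ which do not occur in $w$. Computing in $G/H$ we find
\begin{equation}\label{eq:invariant}
 [w]\exp Y(w)\in pH\qquad\text{for every word }w.
\end{equation}
Along the initial words of a permutation $Y(w)$ tends to $0$. Since $pH$ is closed, $\cP\subseteq pH$ follows.

Now let $x\in pH$. We construct words $w_j$ recursively, starting with the empty word $w_0$. By \eqref{eq:invariant} and normality there is $h_j\in H$ with
\[
 x=[w_{j-1}]\,h_j\exp Y(w_{j-1}).
\]
By Proposition \ref{prop:trace} we can choose a word $v_j$, disjoint from $w_{j-1}$, with $d([v_j],h_j)<1/j$. If $h_j=\exp Z$ with $Z\in\fh$ and $\|Z\|\le r$, we also require $\rad v_j<\|Z\|+1/j$. Let $n_j$ be the smallest index not occurring in $w_{j-1}v_j$, and put $w_j=w_{j-1}v_j(n_j)$. Then $w_j$ contains $1,\dots,j$. So the words $w_j$ define a permutation of $\N$, and
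\[
 d([w_j],x)\le\|Y(w_{j-1})\|+\frac1j+|g_{n_j}|\longrightarrow0 .
\]
It follows that $|h_j|\le d([w_{j-1}],x)+\|Y(w_{j-1})\|\to0$. As $H$ is closed, $\log h_j$ lies in $\fh$ for large $j$ and tends to $0$. Hence $\rad v_j\to0$, and the whole sequence of partial products converges to $x$.

{\it (iii):} Necessity follows from (i). For sufficiency consider the quotient of the normalizer of $H$ by $H$, which is a Lie group. If small vectors $A,B$ of its Lie algebra have commuting exponentials, then $e^{\operatorname{ad}A}B=B$ and hence $[A,B]=0$. So $[X_n,X_m]\in\fh$ for large $n,m$, and (ii) applies.
\end{proof}

For $G=\R^d$, part (ii) is the second part of the L\'evy--Steinitz theorem. The two extreme cases of the general statement are as follows.

\begin{corollary}\label{cor:riemann}
Let the product \eqref{eq:prod} converge in a Lie group $G$.
\begin{itemize}
\item[(i)] If $G$ is connected and $\sum_n\dist(X_n,\fk)=\infty$ for every proper subalgebra $\fk$, then every element of $G$ is the limit of a rearrangement.
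\item[(ii)] All convergent rearrangements have the same limit if and only if $\sum_n\|X_n\|<\infty$ and the factors commute.
\end{itemize}
\end{corollary}

\begin{proof}
In (i) we have $H=G$, and Theorem \ref{thm:coset}(iii) applies. If $\cP$ is a single point, then $H=\{e\}$ by \eqref{eq:main}. This is equivalent to $\sum_n\|X_n\|<\infty$, and (ii) follows from Theorem \ref{thm:coset}(iii) with $H=\{e\}$.
\end{proof}

In a compact Lie group, the setting closest to Ulam's statement, no subgroup other than $\oH$ can occur once finitely many factors have been removed.

\begin{proposition}\label{prop:compact}
Let the product \eqref{eq:prod} converge in a compact Lie group. For all large $N$ the closure of the range of $(g_n)_{n>N}$ is a coset of some subgroup if and only if the factors $g_n$, $n>N$, normalize $\oH$ and commute modulo $\oH$.
\end{proposition}

\begin{proof}
We use an $\Ad$-invariant norm. Suppose that the closure of the range is $xL$ for a subgroup $L$. By Theorem \ref{thm:coset}(i) it suffices to show that $L=\oH$. From \eqref{eq:main} we get $L\supseteq\oH$. The proof of \eqref{eq:upper}, in which all factors of the tail are now replaced by elements of $H$, shows that $xL$ lies within distance $\eps_N$ of $\oH$. Hence $L$ lies within distance $2\eps_N$ of $\oH$.

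Let $U$ be the orthogonal complement of the Lie algebra of $\oH$. By the tubular neighborhood theorem there is $\delta>0$ with two properties. First, $\dist(\exp Y,\oH)=\|Y\|$ for $Y\in U$, $\|Y\|\le2\delta$. Second, every point within distance $\delta$ of $\oH$ has the form $\exp(Y)h$ with $Y\in U$, $\|Y\|\le\delta$, $h\in\oH$. Let $2\eps_N\le\delta$ and write an element of $L$ in this form. Then $\exp(kY)\in L$ for all $k\in\N$. If $Y\ne0$, some $k$ satisfies $\delta<k\|Y\|\le2\delta$, a contradiction. Thus $L=\oH$.
\end{proof}

\subsection{Illustrative examples}

\begin{example}\label{ex:sl2}
In $\mathrm{SL}(2,\R)$ take, for $k=1,2,\dots$, the four factors
\[
 \begin{pmatrix}1&1/k\\0&1\end{pmatrix},\quad
 \begin{pmatrix}1&-1/k\\0&1\end{pmatrix},\quad
 \begin{pmatrix}1&0\\1/k&1\end{pmatrix},\quad
 \begin{pmatrix}1&0\\-1/k&1\end{pmatrix}.
\]
Their product converges to the identity. The sums of the rearranged logarithms fill only the plane $V$ of matrices with zero diagonal. This plane generates the Lie algebra, so $\cP=\mathrm{SL}(2,\R)$ by Corollary \ref{cor:riemann}(i).
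\end{example}

\begin{example}\label{ex:heis}
Let $G$ be the simply connected Heisenberg group, with Lie algebra spanned by $A$, $B$ and the central element $C=[A,B]$. For $k=1,2,\dots$ take the five factors $\exp(\pm A/k)$, $\exp(\pm B/k)$ and $\exp(C/\sqrt k)$. The $C$-component of the series of logarithms diverges to $\infty$ in every order. However, a proper subalgebra $\fk$ omits $A$ or $B$, so $D(\fk)$ contains a pair of opposite vectors. Hence the sequence is balanced. Theorem \ref{thm:main}(i) provides a convergent rearrangement, and Corollary \ref{cor:riemann}(i) then gives $\cP=G$.
\end{example}

The last example shows that the invariance in \eqref{eq:main} can fail completely for $\cP$ itself.

\begin{example}\label{ex:graph}
In the direct product of $\R$ and the Heisenberg group let
\[
 g_n=\Big(\frac{(-1)^n}{n},\ \exp U_n\Big),\qquad U_n=s_nA+s_n^2B,\qquad s_n=2^{-4^n}.
\]
The product converges, and $H=\R\times\{e\}$ is closed and central. By the Baker--Campbell--Hausdorff formula, the second component of the product along a permutation $\pi$ is
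\[
 \exp\Big(\sum_nU_n-\frac12\sum_{n<m}\sigma_{nm}c_{nm}C\Big),\qquad c_{nm}=s_n^2s_m\Big(1-\frac{s_m}{s_n}\Big).
\]
Here $\sigma_{nm}=1$ if $n$ precedes $m$, and $\sigma_{nm}=-1$ otherwise. With $k_{nm}=2\cdot4^n+4^m$ we have $2^{-k_{nm}-1}\le c_{nm}\le2^{-k_{nm}}$, and the $k_{nm}$ are distinct multiples of $8$. So each $c_{nm}$ exceeds the sum of all smaller ones. The second component therefore determines all signs $\sigma_{nm}$, and hence $\pi$. Thus $\cP$ meets each coset of $H$ in at most one point, whereas $\oP$ is a union of such cosets.
\end{example}

\section{Locally compact groups}\label{sec:lc}

In this section $G$ is a second countable locally compact Hausdorff group. We reduce the problem to the Lie case by the Gleason--Yamabe theorem \cite[Chapter IV]{MZ}. It states that $G$ has an open subgroup $G_*$ such that every neighborhood of $e$ contains a compact normal subgroup $K$ of $G_*$ for which $G_*/K$ is a Lie group.

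\subsection{The Steinitz group of a projective limit}

The class of these subgroups $K$ is closed under finite intersections, so we can choose a decreasing sequence $K_j$ of them which shrinks to $e$. Let $\rho_j:G_*\to G_j=G_*/K_j$ be the quotient maps. Then $G_*$ is the projective limit of the Lie groups $G_j$. In particular, a sequence in $G_*$ converges if and only if all its projections converge. We scale the norms on the Lie algebras in such a way that $|x|_j=|\rho_j(x)|$ is nondecreasing in $j$. The sets $\{x\in G_*:|x|_j\le\eta\}$ form a neighborhood base of $e$.

Let $(g_n)$ be a null sequence in $G$, with $g_n\in G_*$ for $n>n_*$. We call it \textbf{balanced} if all sequences $(\rho_j(g_n))_{n>n_*}$ are balanced. Let $V_j$ and $H_j$ be their Steinitz spaces and groups. The differential $\varphi$ of $G_{j+1}\to G_j$ maps the logarithm of $\rho_{j+1}(g_n)$ to that of $\rho_j(g_n)$ for large $n$. With a constant $C$ we have
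\[
 \dist(\varphi X,\varphi V_{j+1})\le C\dist(X,V_{j+1}),\qquad \dist(X,\varphi^{-1}V_j)\le C\dist(\varphi X,V_j),
\]
so minimality gives $\varphi V_{j+1}=V_j$. Hence $H_{j+1}$ is mapped onto $H_j$, and the \textbf{Steinitz group}
\[
 H=\{x\in G_*:\ \rho_j(x)\in H_j\text{ for all }j\}
\]
satisfies $\rho_j(H)=H_j$ for all $j$. We define $\cQ_N$ by \eqref{eq:QN}.

\subsection{The rearrangement theorem}

\begin{theorem}\label{thm:lc}
Let $(g_n)$ be a null sequence in a second countable locally compact group.
\begin{itemize}
\item[(i)] The product \eqref{eq:prod} has a convergent rearrangement if and only if $(g_n)$ is balanced.
\item[(ii)] In this case $\oP=\lim_N\cQ_N$ and $\oH\,\oP\,\oH=\oP$.
\item[(iii)] For $p\in\cP$ one has $\oP=p\oH=\oH p$ if and only if the factors normalize $\oH$ and commute modulo $\oH$.
\end{itemize}
\end{theorem}

\begin{proof}
A sufficiently late tail of a convergent rearrangement converges in $G_*$, and hence in every $G_j$. So Proposition \ref{prop:necessary} gives the necessity in (i). From now on let $(g_n)$ be balanced. We first prove a substitute for Lemma \ref{lem:complete}.
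\begin{itemize}
\item[(C)] For all $j$ and $\eta>0$ there is $N_0$ such that, for every finite $F\supseteq\{1,\dots,N_0\}$, the set $\N\setminus F$ has an enumeration whose product converges to some $z\in G_*$ with $|z|_j\le\eta$.
\end{itemize}
We apply Lemma \ref{lem:complete} in the groups $G_{j+i}$, $i\ge0$, and obtain integers $n_*\le N_0<N_1<\cdots$ with the following property. The complement of any finite set containing $1,\dots,N_i$ has an enumeration all of whose partial products $y$ satisfy $|y|_{j+i}\le2^{-i-1}\eta$. Start with such an enumeration of $\N\setminus F$ for $i=0$, and stop it as soon as all indices up to $N_1$ have been used. Continue with an enumeration of the remaining indices for $i=1$, stop when all indices up to $N_2$ have been used, and so on. The $i$-th piece has radius at most $2^{-i-1}\eta$ in every $G_\ell$ with $\ell\le j+i$. Therefore all projections of the product converge, and the limit satisfies $|z|_j\le\eta$. This proves (C), and with it (i).

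Let $x\in\lim_N\cQ_N$ and let $\Omega$ be a neighborhood of $x$. Choose an open neighborhood $O$ of $x$, and $j$ and $\eta$, such that $O\cdot\{z:|z|_j\le\eta\}\subseteq\Omega$. Take $N\ge N_0$ so large that $\cQ_N$ meets $O$. Proposition \ref{prop:trace}, applied in the groups $G_\ell$, shows that every $h\in H$ is a limit in $G$ of products of words beyond any given index. Hence there is a word $w$ which contains $1,\dots,N$ and satisfies $[w]\in O$. By (C) it extends to a rearrangement with limit in $\Omega$. Thus $x\in\oP$.

Conversely, let $x\in\cP$ be the limit along $\pi$. Choose $M$ with $\pi(m)>n_*$ for $m>M$, and write $x=ux'$, where $u$ is the product of the first $M$ factors. Fix $j$, and let $Z_n$ and $\eps_N$ refer to the projected sequence in $G_j$. Let $N$ be large, in particular larger than $\pi(1),\dots,\pi(M)$. In the product which defines $x'$, replace each factor $g_n$ with $n>N$ by an element of $H$ whose projection to $G_j$ is $\exp Z_n$. By Lemma \ref{lem:rough} in $G_j$, every sufficiently long partial product $y$ of the new sequence satisfies
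\[
 uy\in\cQ_N,\qquad |x^{-1}uy|_j=|(x')^{-1}y|_j\le K\eps_N+\frac1N,
\]
where $K$ does not depend on $N$. Since $j$ is arbitrary, every neighborhood of $x$ meets $\cQ_N$ for all large $N$. This proves the first identity in (ii), and the second follows from $H\cQ_NH=\cQ_N$.

For (iii) we may permute the sequence so that its product is $p$. The proof of Theorem \ref{thm:coset}(i) used the Lie structure only through Theorem \ref{thm:main}, which is now replaced by (i) and (ii), and in the derivation of \eqref{eq:twosided}. For necessity, \eqref{eq:twosided} is now the assumption. For sufficiency, that proof gives $\oP=p\oH$, and $p\oH=\oH p$ holds because the normalizer of $\oH$ is closed.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{app}

{\it (i):} The map $F(X,Y)=\log(\exp X\exp(Y-X))$ is smooth near $(0,0)$. It satisfies $F(X,0)=0$ and $D_YF(0,0)=\mathrm{id}$. Hence, for small $X$ and $Y$,
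\[
 \|F(X,Y)-Y\|\le\int_0^1\|D_YF(X,sY)-\mathrm{id}\|\,\|Y\|\,ds\le C(\|X\|+\|Y\|)\|Y\| .
\]
Take $Y=qX$, use $\|qX\|\le\|X\|$, put $C_0=\max(1,2C)$, and choose $r$ small enough.

{\it (ii):} By the inverse function theorem every $x$ near $e$ has a unique representation $x=\exp Y\exp Z$ with small $Y\in\fk^\perp$ and $Z\in\fk$. Put $\psi(x)=Y$. Then $\psi$ is smooth and $D\psi(e)=q$. Since $\fk$ is a subalgebra, the Baker--Campbell--Hausdorff formula shows that $\exp Z\exp Z'=\exp Z''$ with a small $Z''\in\fk$ whenever $Z,Z'\in\fk$ are small. Therefore the smooth map
\[
 E(x,X)=\psi(x\exp X)-\psi(x)
\]
vanishes for $x$ near $e$ and small $X\in\fk$. As $X-qX\in\fk$ and $q^2=q$, we obtain
\[
 E(x,X)-qX=\int_0^1\big(D_XE(x,X-qX+s\,qX)-q\big)\,qX\,ds .
\]
The derivative $D_XE$ is continuous and $D_XE(e,0)=q$, so the assertion follows. \qed

\end{document}
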